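\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{example}{Example}

\newcommand{\GF}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\Ent}{\mathsf{H}_2}
\newcommand{\Pf}{\mathbb{P}_F}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{{\bf SPLICE}: A Robust Framework for Learning Decision Trees\\ from an Almost Linear Number of Queries}
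\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Learning decision trees and DNF formulas from queries is a principal use of the sparse Walsh-Hadamard Transform (WHT). A tree with $s$ leaves on $n$ variables is described by $O(s\log n)$ bits, yet it can have $K=s^2/4$ Walsh coefficients of equal magnitude. Even a sample-optimal sparse WHT therefore spends on the order of $s^2$ queries on it. To our knowledge, no polynomial-time learner for either class has had an exponent below $2$ since the algorithms of Kushilevitz and Mansour and of Jackson. Is this quadratic cost the price of running in polynomial time and tolerating noise?

We show that it is not. For every fixed $\gamma>0$, the {\it {\bf S}pectral {\bf P}iece {\bf L}isting and {\bf I}terative {\bf C}orr{\bf E}ction} ({\bf SPLICE}) algorithm learns size-$s$ decision trees under the uniform distribution, in polynomial time, from $O((s/\varepsilon^2)^{1+\gamma}\log n)$ non-adaptive queries. The function may be corrupted arbitrarily, and the error is within $\varepsilon$ of that of the best tree. For constant $\varepsilon$ the number of queries is optimal up to the factor $s^{\gamma}$. The same algorithm learns $s$-term DNF formulas from $O(s^{3/2+\gamma}\log n)$ queries for constant $\varepsilon$. Both results follow from an extension of the robust sparse WHT to the dictionary of all Walsh functions windowed by subcubes, at almost the query cost of the Walsh basis alone.
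\end{abstract}

\section{Introduction}
The Walsh spectrum has been a central tool for learning Boolean functions since Goldreich and Levin \cite{GL} showed how to find its large coefficients from queries. Kushilevitz and Mansour \cite{KM} used this to learn decision trees in polynomial time. Jackson \cite{Jackson} did the same for formulas in disjunctive normal form (DNF), and Gopalan, Kalai and Klivans \cite{GKK} learned trees under adversarial corruption. These applications motivate much of the work on the sparse Walsh-Hadamard Transform (WHT). In particular, the SPRIGHT framework of Li, Bradley, Pawar and Ramchandran \cite{SPRIGHT} computes a $K$-sparse $N$-point WHT with random support from $O(K\log N)$ noisy samples, and names decision trees and DNF formulas among its uses.

\subsection{Motivation and Contributions}
For these uses, the resource to be saved is the number of queries as a function of the size of the model. A leaf at depth $w$ spreads over $2^w$ Walsh coefficients. A balanced tree with $s$ leaves can thus have $K=\Theta(s^2)$ of them, and a general-purpose sparse WHT cannot use fewer than $K$ samples. On the other hand, $O(s\log n)$ random examples determine a good approximation of the tree, if one can afford the running time $n^{O(\log s)}$ \cite{EH}. We ask whether the small query count and polynomial time can be had together.

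We show that they can, up to a factor $s^\gamma$, even when the noise is adversarial. For the hardest trees this is about the square root of the Walsh sparsity. There are two observations behind the algorithm.
\begin{itemize}
\item Coefficients that are far too small to be {\it measured} can still be {\it listed}. We cut the variables into a constant number of classes and find the heavy marginals of the spectrum on each class. Splicing these pieces in all possible ways gives a list of polynomial size that captures nearly all the spectral energy supported on the variables of a leaf.
\item The variables of a leaf need not be identified. If the leaf is correlated with the current residual, then a constant number of listed sets describe a substitute that is almost as well correlated. The substitutes can all be tested on one small random sample.
\end{itemize}

\subsection{Notation and Organization}
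We write $[n]=\{1,\dots,n\}$ with $n\ge2$, and $\log$ is to base $2$. For $S\subseteq[n]$ and $x\in\GF^n$ let $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. For real functions on $\GF^n$ we put $\ip{f}{g}=\E[fg]$ and $\|f\|^2=\ip{f}{f}$, with $x$ uniform. The Walsh coefficients are $\hat f(S)=\ip{f}{\chi_S}$. Probabilities such as $\Pr[f\ne g]$ also refer to uniform $x$. We denote the symmetric difference by $\triangle$, the binary entropy function by $\Ent$, and the nearest point of $[-1,1]$ by $\clip(\cdot)$. The function $\sgn$ takes values $\pm1$, with $\sgn(0)=1$. Constant factors may depend on $\gamma$, while constants inside an $O(\cdot)$ in an exponent are absolute.

Section \ref{sec:setup} states the model and the results. Section \ref{sec:example} illustrates the method on one tree. Section \ref{sec:framework} gives the algorithm, Section \ref{sec:detection} its detection step, and Section \ref{sec:applications} the applications. The proofs are in the appendices.

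\section{Problem Setup and Main Results}\label{sec:setup}

\subsection{Problem Setup}
We have query access to an arbitrary function $f:\GF^n\to[-1,1]$. No assumption is made on its support, its coefficients or its noise. Queries are {\it non-adaptive} if all of them are chosen before any answer is read.

\begin{defi}[\bf Walsh Packet]
For disjoint sets $P,R\subseteq[n]$ and $a\in\GF^P$, define
\begin{align}\label{eq:packet}
\varphi_{P,a,R}(x)=2^{|P|/2}\,1\{x_P=a\}\,\chi_R(x)=2^{-|P|/2}\sum_{S\subseteq P}\chi_S(a)\,\chi_{R\cup S}(x).
\end{align}
We call $|P|$ the {\it width}, $|R|$ the {\it parity degree}, and $|P|+|R|$ the {\it order} of the packet.
\end{defi}

Each of the $4^n$ packets has unit norm. Those of width $0$ form the Walsh basis. Those of parity degree $0$ are the normalized indicators of subcubes, such as the leaves of a tree and the terms of a DNF formula. Our goal is to find a bounded function $h$ such that the residual $f-h$ is nearly orthogonal to the packets.

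\subsection{Main Result}
As in \cite{SPRIGHT}, we report the number of queries $M$, the number of arithmetic operations $T$, and the failure probability $\Pf$. The last is taken over the random choices of the algorithm only.

\begin{thm}[\bf Sparse Packet Transform]\label{thm:main}
Fix $\gamma\in(0,1]$. Let $\theta\in(0,1/4]$, let $\ell\ge0$ be an integer, and let $\psi$ be either $\sgn$ or the identity. For every $f:\GF^n\to[-1,1]$, SPLICE uses
\begin{align*}
M=O\big(\theta^{-2-\gamma}\min\{n,(\ell+1)\log n\}\big)\ \text{ non-adaptive queries and time }\ T=n^{O(1)}\,\theta^{-O(\gamma^{-2}\log(2/\gamma))}.
\end{align*}
It outputs a function $h:\GF^n\to[-1,1]$ that can be evaluated in time $O(n\theta^{-2-\gamma})$. For each packet $\varphi$ of parity degree at most $\ell$, with probability at least $1-\theta^4$,
\begin{align}\label{eq:guarantee}
|\ip{f-h}{\varphi}|\le\theta\qquad\text{and}\qquad \ip{f-h}{\psi(h)}\ge-\theta .
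\end{align}
\end{thm}
\begin{proof} See Appendix \ref{app:main}. \end{proof}

\begin{thm}[\bf Decision Trees with Arbitrary Noise]\label{thm:tree}
Fix $\gamma\in(0,1]$. Given $s$, $\varepsilon\in(0,1/4]$ and query access to any $f:\GF^n\to\{\pm1\}$, SPLICE uses
\begin{align*}
M=O\big((s/\varepsilon^2)^{1+\gamma}\log n\big)
\end{align*}
non-adaptive queries and time polynomial in $n$, $s$ and $1/\varepsilon$. With $\Pf\le\varepsilon^4/s$, its output satisfies
\begin{align*}
\Pr[\sgn(h)\ne f]\le\min_{g}\Pr[g\ne f]+\varepsilon,
\end{align*}
where $g$ ranges over all decision trees with at most $s$ leaves.
\end{thm}

\begin{thm}[\bf DNF Formulas]\label{thm:dnf}
Fix $\gamma\in(0,1]$. There is a constant $c_\gamma$ such that, given $s$, $\varepsilon\in(0,1/4]$ and query access to an $s$-term DNF formula $f$, SPLICE achieves $\Pr[\sgn(h)\ne f]\le\varepsilon$ with $\Pf\le\varepsilon/s$, in polynomial time, from
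\begin{align*}
M=O\big(s^{3/2+\gamma}\varepsilon^{-c_\gamma}\log n\big)
\end{align*}
non-adaptive queries. If a bound $\Lambda\ge1$ is known on the expected number of terms satisfied by a uniform input, then $M=O((s\Lambda/\varepsilon^2)^{1+\gamma}\log n)$ queries suffice.
\end{thm}
\begin{proof}[Proofs of Theorems \ref{thm:tree} and \ref{thm:dnf}] See Appendix \ref{app:learning}. \end{proof}

\begin{rmk}
Any learner needs $\Omega(s\log(n-\log s))$ queries for trees, even with adaptivity, no noise and unlimited time (Proposition \ref{prop:lower}). So the exponent $1$ in Theorem \ref{thm:tree} is the best possible. For general DNF formulas we fall short of it: the best exponent lies between $1$ and $3/2$.
\end{rmk}

\begin{rmk}
The output is not itself a tree or a DNF formula, and the guarantee is approximate rather than exact. The degree of the polynomial running time grows as $\gamma\to0$.
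\end{rmk}

\subsection{Related Work}
The closest results are the spectral learners. For trees these are \cite{KM} and, with adversarial noise, \cite{GKK}. For DNF formulas they are \cite{Jackson} and its refinements \cite{BJT,Feldman07,KST,Feldman12}. All of them look for Walsh coefficients of magnitude about $1/s$. With the most economical form of the Goldreich--Levin algorithm \cite{Levin}, this takes on the order of $s^2$ queries. For the stronger goal of learning depth-$d$ trees exactly, Bshouty and Haddad-Zawadzki \cite{BH} use $\tilde O(4^d)$ queries, apart from a $2^d\log n$ term, which is again quadratic in the number of leaves. The algorithms of \cite{EH,BLQT} output a tree, but take superpolynomial time.

Work on sparse transforms \cite{Scheibler,SPRIGHT,Amrollahi,CL} concerns the factors multiplying $K$, and so does not affect the quadratic cost. Sparse M\"obius transforms \cite{Erginbas} avoid the spreading of a conjunction without negations. They are stated for an exact oracle, and a leaf with $j$ negated variables still expands into $2^j$ monomials. Walsh packets are a version, for the cube, of the wave packets used in best-basis selection \cite{CW}.

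Several of our ingredients are known. Marginals of the spectrum drive the search in \cite{KM}. Spreading the sampling effort over dyadic scales is Levin's idea \cite{Levin}, and our subsampling with coded offsets follows \cite{SPRIGHT}. Parity-check matrices are used for low-degree frequencies in \cite{Feldman07}, and taking products of short lists is familiar from list recovery. The correction loop is the regularity argument of \cite{TTV}. The role of the second condition in \eqref{eq:guarantee} is taken from calibrated multiaccuracy \cite{GHKRW}. Our DNF analysis adapts an inequality of \cite{KST,Feldman12} and the compression argument of Lovett, Wu and Zhang \cite{LWZ}. The new step is Proposition \ref{prop:detect}, together with its use to separate the cost of finding a leaf from the cost of measuring its Walsh coefficients.

\section{Main Idea: A Simple Example}\label{sec:example}

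\subsection{Coefficients and Marginals}
\begin{example}
Take $k$ address variables $u\in\GF^k$ and $2^k$ data variables $z_a$, one for each $a\in\GF^k$. Let $f(u,z)=(-1)^{z_u}$. This is a tree with $s=2^{k+1}$ leaves. Writing $J_1$ for the set of address variables,
\begin{align*}
f=2^{-k}\sum_{a\in\GF^k}\ \sum_{S\subseteq J_1}\chi_S(a)\,\chi_{S\cup\{z_a\}} .
\end{align*}
For $k=2$ there are $16$ coefficients, each of energy $1/16$. In general there are $4^k=s^2/4$, each of energy $4^{-k}$.
\end{example}

Let $J_2$ be the set of data variables, and arrange the energies in a table with rows $S\subseteq J_1$ and columns $\{z_a\}\subseteq J_2$. Every row sum and every column sum equals $2^{-k}$, which is much larger than an entry. We will see that row and column sums of this size can be found with about $2^k$ queries, by running small WHTs along $J_1$ or along $J_2$ at random shifts. Joining every row label to every column label then lists the whole support. This costs time, but no further queries.

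\subsection{From Lists to Packets}
We still cannot afford to measure the $4^k$ listed coefficients. However,
\begin{align*}
f=2^{-k/2}\sum_{a\in\GF^k}\varphi_{J_1,a,\{z_a\}},
\end{align*}
and a correlation of $2^{-k/2}$ with a packet can be seen on about $2^k$ random points. The list tells us which packets to test. It contains $Z_0=\{z_a\}$ and $Z_1=J_1\cup\{z_a\}$, which give the window $Z_0\triangle Z_1=J_1$ and the parity $Z_0$.

Two things change for a general function. First, no natural partition of the variables is known, so we use random ones. Second, because of cancellation and noise, no listed set need contain all the variables of a leaf. Section \ref{sec:detection} deals with this.

\section{The SPLICE Framework: General Architecture and Algorithm}\label{sec:framework}
An {\it observation generator} makes all the queries, and a {\it reconstruction engine} builds $h$ from the answers. They use the following parameters:
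\begin{align}
&d=\lceil2\log(2/\theta)\rceil, && D=\ell+d, && b=\min\{n,\ D\lceil\log(n+1)\rceil\},\nonumber\\
&m=\lceil24/\gamma\rceil, && d'=\lceil 6d/m+\log(2m)\rceil, && \lambda=\theta\,2^{-d'/2}/(4\sqrt m),\nonumber\\
&\kappa\in(0,\tfrac12):\ \Ent(\kappa)=\gamma/8, && \theta_1=\tfrac12\theta\,2^{-\gamma d/8}, && I=\lfloor4/\theta_1^2\rfloor+1,\label{eq:params}\\
&C=\lceil\log(5/\theta^4)\rceil, && \delta=\theta^4/(5Cm(I+1)), && M_0=\lceil192\,\theta_1^{-2}\ln(2\cdot4^b/\delta)\rceil.\nonumber
\end{align}
Since $2^d\le8/\theta^2$ and $2^{d'}\le4m\,2^{6d/m}$, we have
\begin{align}\label{eq:sizes}
\lambda^{-2}=O(\theta^{-2-\gamma/2}),\qquad \theta_1^{-2}=O(\theta^{-2-\gamma/2}).
\end{align}

\subsection{Observation Generator: Subsampling and Listing}
\begin{defi}[\bf Marginal Energy]
For $Z\subseteq J\subseteq[n]$, let $\cE_J(g;Z)=\sum_{S:\,S\cap J=Z}\hat g(S)^2$. We call $Z$ a {\it piece}.
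\end{defi}

\begin{prop}[\bf Listing Heavy Pieces]\label{prop:list}
There is a procedure ${\tt List}(g,J)$ with the following properties, for $g:\GF^n\to[-1,1]$ and $J\subseteq[n]$. It makes $O(b\lambda^{-2}\log^3(1/\lambda\delta))$ non-adaptive queries to $g$, and runs in time polynomial in $n$ and that number. It returns $O(\lambda^{-2}\log^3(1/\lambda\delta))$ subsets of $J$. With probability at least $1-\delta$, these include every $Z\subseteq J$ with $|Z|\le D$ and $\cE_J(g;Z)\ge\lambda^2$.
\end{prop}
\begin{proof} See Appendix \ref{app:list}. \end{proof}

\begin{algorithm}[H]
\caption{Observation Generator}\label{alg:observe}
\begin{algorithmic}
\FOR{each of $C$ independent groups}
\STATE Assign every variable independently and uniformly to one of $m$ classes $J_1,\dots,J_m$.
\STATE Run ${\tt List}(f,J_c)$ for $c=1,\dots,m$.
\ENDFOR
\STATE Query $f$ on two independent samples of $M_0$ uniform points, the {\it test sample} and the {\it validation sample}.
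\end{algorithmic}
\end{algorithm}

\subsection{Reconstruction Engine: Iterative Correction}
The engine maintains a function $h_i$ and repeatedly moves it in a direction correlated with $f-h_i$. It can evaluate $h_i$ anywhere without querying $f$. The directions it tries are built from the lists.

\begin{defi}[\bf Candidate Packets]\label{def:cand}
Given a list $\cL_c$ of subsets of $J_c$ for each class of a partition, let
\begin{align*}
\cD=\{Y_1\cup\dots\cup Y_m:\ Y_c\in\cL_c\text{ for all }c\},\qquad t=\lfloor1/\kappa\rfloor .
\end{align*}
A {\it candidate} is a packet $\varphi_{P',a',Z\setminus P'}$ of width at most $d$ and order at most $D$, where $a'$ is arbitrary and
\begin{align*}
P'=\bigcup_{j=1}^t(Z_j\triangle Z_0)\qquad\text{for some }Z_0,Z_1,\dots,Z_t,Z\in\cD,\text{ not necessarily distinct}.
\end{align*}
\end{defi}

\begin{algorithm}[H]
\caption{Reconstruction Engine}\label{alg:engine}
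\begin{algorithmic}
\STATE Set $h_0=0$.
\FOR{$i=0$ \TO $I-1$}
\STATE {\bf List.} In each group, let $\cL_c$ be the union of the stored ${\tt List}(f,J_c)$ and a fresh ${\tt List}(h_i,J_c)$. Form the candidates of all groups.
\STATE {\bf Test.} For each candidate $\varphi'$, let $\Delta(\varphi')$ be the mean of $f\varphi'$ on the test sample minus the mean of $h_i\varphi'$ on $M_0$ fresh uniform points.
\IF{some candidate has $|\Delta(\varphi')|\ge3\theta_1/4$}
\STATE Set $v=\sgn(\Delta(\varphi'))\,\varphi'$ for the first such candidate.
\ELSE
\STATE {\bf Validate.} If the mean of $(f-h_i)\psi(h_i)$ on the validation sample exceeds $-3\theta_1/4$, return $h_i$. Otherwise set $v=-\psi(h_i)$.
\ENDIF
\STATE {\bf Correct.} Set $h_{i+1}=\clip(h_i+\theta_1v/2)$.
\ENDFOR
\STATE Return $h_I$.
\end{algorithmic}
\end{algorithm}

The residual depends linearly on $f$, so one set of lists and samples for $f$ serves every iteration.

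\section{Robust Packet Detection}\label{sec:detection}
Call a partition {\it balanced} for $P$ if $|P\cap J_c|\le d'$ for every class. The next statement holds for an arbitrary residual, which is why SPLICE needs no noise model.

\begin{prop}[\bf Detection]\label{prop:detect}
Let $r:\GF^n\to\mathbb{R}$, and let $\varphi=\varphi_{P,a,R}$ satisfy $|P|\le d$, $|R|\le\ell$ and $|\ip{r}{\varphi}|\ge\theta$. Suppose that the partition is balanced for $P$, and that each $\cL_c$ contains every $Z\subseteq J_c$ with $|Z|\le D$ and $\cE_{J_c}(r;Z)\ge4\lambda^2$. Then some candidate $\varphi'$ satisfies $|\ip{r}{\varphi'}|\ge\theta_1$.
\end{prop}
\begin{proof} See Appendix \ref{app:detect}. \end{proof}

The packet $\varphi$ occupies up to $2^d$ frequencies. If we listed individual coefficients of energy $\lambda^2$, the unlisted ones among them could carry total energy $2^d\lambda^2$. With marginals the loss is only $O(2^{d'}\lambda^2)$, and $d'$ is a small fraction of $d$. This difference removes the quadratic cost.

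\begin{lem}[\bf Testing]\label{lem:test}
Let $g:\GF^n\to[-1,1]$. With probability at least $1-\delta$, the mean of $g\varphi'$ on $M_0$ uniform points is within $\theta_1/8$ of $\ip{g}{\varphi'}$, simultaneously for all packets $\varphi'$ of width at most $d$ and order at most $D$.
\end{lem}
\begin{proof} See Appendix \ref{app:detect}. \end{proof}

\section{Applications}\label{sec:applications}

\subsection{Sparse Approximation and Regression Trees}
\begin{cor}\label{cor:sparse}
Let $f:\GF^n\to[-1,1]$ and $\varepsilon\in(0,1]$. Let $V$ be the span of any $K$ orthonormal packets of parity degree at most $\ell$, unknown to the algorithm. With $O((K/\varepsilon^2)^{1+\gamma}\min\{n,(\ell+1)\log n\})$ non-adaptive queries, in polynomial time and with $\Pf\le\varepsilon^4/K$, SPLICE achieves
\begin{align*}
\|f-h\|^2\le\min_{g\in V}\|f-g\|^2+\varepsilon .
\end{align*}
\end{cor}
\begin{proof} See Appendix \ref{app:learning}. \end{proof}

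Packets of width $0$ give a robust sparse WHT with additive error. The leaves of a tree give regression trees, with $K=s$ and $\ell=0$. One may also attach a parity to each leaf. The algorithm does not need to know which of these bases suits $f$.

\subsection{Decision Trees}
Theorem \ref{thm:tree} uses only that the leaves are subcubes which partition $\GF^n$. It therefore holds for all such partitions into $s$ parts. The following counting bound applies to both trees and DNF formulas, since a tree with $s$ leaves is a DNF formula with at most $s$ terms.

\begin{prop}\label{prop:lower}
Let $s=2^{k+1}$ and $n\ge k+8$. An algorithm that learns every decision tree with $s$ leaves to error $1/16$, with probability at least $1/2$, makes $\Omega(s\log(n-k))$ queries in the worst case.
\end{prop}
\begin{proof} See Appendix \ref{app:lower}. \end{proof}

\subsection{DNF Formulas}
For a formula whose terms have $w_1,\dots,w_s$ literals, our query cost is governed by $(\sum_j2^{-w_j/2})^2$. This is at most $s$ for disjoint terms, but it can approach $s^2$ when many short terms overlap. The next lemma shows that most short terms can be ignored.

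\begin{lem}[\bf Pruning]\label{lem:prune}
For $\eta\in(0,1)$ let $\omega=\omega(\eta)=\eta^{-1}\log\frac{2^\eta}{2-2^\eta}$. Then $\omega\ge2$, and $\omega\to2$ as $\eta\to0$. For every DNF formula and every $\varepsilon_0\in(0,1)$, there is a set $\cK$ of its terms whose disjunction differs from the formula with probability at most $\varepsilon_0$, and
\begin{align*}
\sum_{j\in\cK}2^{-\omega w_j}\le\varepsilon_0^{-1/\eta}.
\end{align*}
\end{lem}
\begin{proof} See Appendix \ref{app:prune}. \end{proof}

The set $\cK$ appears only in the analysis.

\section{Conclusions}
The Walsh sparsity of a decision tree does not determine the cost of learning it efficiently. Listing marginals of the spectrum and testing packets brings the number of queries from $s^2$ down to $s^{1+\gamma}$ for trees with arbitrary noise, and to $s^{3/2+\gamma}$ for DNF formulas. Three questions remain: whether all DNF formulas can be learned efficiently from $s^{1+\gamma}$ queries, whether depth-$d$ trees can be learned exactly from $2^{(1+\gamma)d}\log n$ queries in polynomial time, and whether the running time can also be made almost linear in $s$.

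\begin{thebibliography}{99}\small
\bibitem{GL} O. Goldreich and L. Levin, ``A hard-core predicate for all one-way functions,'' STOC, 1989.
\bibitem{KM} E. Kushilevitz and Y. Mansour, ``Learning decision trees using the Fourier spectrum,'' SIAM J. Comput., 1993.
\bibitem{Jackson} J. Jackson, ``An efficient membership-query algorithm for learning DNF with respect to the uniform distribution,'' J. Comput. Syst. Sci., 1997.
\bibitem{GKK} P. Gopalan, A. Kalai and A. Klivans, ``Agnostically learning decision trees,'' STOC, 2008.
\bibitem{SPRIGHT} X. Li, J. K. Bradley, S. Pawar and K. Ramchandran, ``SPRIGHT: A fast and robust framework for sparse Walsh-Hadamard transform,'' arXiv:1508.06336, 2015.
\bibitem{EH} A. Ehrenfeucht and D. Haussler, ``Learning decision trees from random examples,'' Inform. and Comput., 1989.
\bibitem{BJT} N. Bshouty, J. Jackson and C. Tamon, ``More efficient PAC-learning of DNF with membership queries under the uniform distribution,'' J. Comput. Syst. Sci., 2004.
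\bibitem{Feldman07} V. Feldman, ``Attribute-efficient and non-adaptive learning of parities and DNF expressions,'' J. Mach. Learn. Res., 2007.
\bibitem{KST} A. Kalai, A. Samorodnitsky and S.-H. Teng, ``Learning and smoothed analysis,'' FOCS, 2009.
\bibitem{Feldman12} V. Feldman, ``Learning DNF expressions from Fourier spectrum,'' COLT, 2012.
\bibitem{Levin} L. Levin, ``Randomness and non-determinism,'' J. Symbolic Logic, 1993.
\bibitem{BH} N. Bshouty and C. Haddad-Zawadzki, ``Adaptive exact learning of decision trees from membership queries,'' ALT, 2019.
\bibitem{BLQT} G. Blanc, J. Lange, M. Qiao and L.-Y. Tan, ``Properly learning decision trees in almost polynomial time,'' J. ACM, 2022.
\bibitem{Scheibler} R. Scheibler, S. Haghighatshoar and M. Vetterli, ``A fast Hadamard transform for signals with sublinear sparsity in the transform domain,'' IEEE Trans. Inf. Theory, 2015.
\bibitem{Amrollahi} A. Amrollahi, A. Zandieh, M. Kapralov and A. Krause, ``Efficiently learning Fourier sparse set functions,'' NeurIPS, 2019.
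\bibitem{CL} M. Cheraghchi and J. Lyu, ``A nonadaptive sparse Fourier transform in every dimension,'' arXiv:2611.25334, 2026.
\bibitem{Erginbas} Y. E. Erginbas, J. S. Kang, E. Polito and K. Ramchandran, ``Adaptive sparse M\"obius transforms for learning polynomials,'' arXiv:2602.06246, 2026.
\bibitem{CW} R. Coifman and M. V. Wickerhauser, ``Entropy-based algorithms for best basis selection,'' IEEE Trans. Inf. Theory, 1992.
\bibitem{TTV} L. Trevisan, M. Tulsiani and S. Vadhan, ``Regularity, boosting, and efficiently simulating every high-entropy distribution,'' CCC, 2009.
\bibitem{GHKRW} P. Gopalan, L. Hu, M. Kim, O. Reingold and U. Wieder, ``Loss minimization through the lens of outcome indistinguishability,'' ITCS, 2023.
\bibitem{LWZ} S. Lovett, K. Wu and J. Zhang, ``Decision list compression by mild random restrictions,'' STOC, 2020.
\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, {\it The Theory of Error-Correcting Codes}, North-Holland, 1977.
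\end{thebibliography}

\appendix
\section*{Appendices}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Events}
Consider a {\it virtual run} of Algorithm \ref{alg:engine}, in which the validation step never returns and always sets $v=-\psi(h_i)$. Its functions $h_0,\dots,h_{I-1}$ are independent of the validation sample. Each $h_i$ is also independent of the fresh randomness of iteration $i$. The real run agrees with the virtual run until it returns. We use three events, defined in terms of the virtual run.
\begin{enumerate}
\item All calls to ${\tt List}$, for $f$ and for every $h_i$, succeed. There are $Cm(I+1)$ calls, so this fails with probability at most $\theta^4/5$.
\item The conclusion of Lemma \ref{lem:test} holds for $f$ on the test sample, and for every $h_i$ on its fresh points. This fails with probability at most $(I+1)\delta\le\theta^4/5$. It implies $|\Delta(\varphi')-\ip{f-h_i}{\varphi'}|\le\theta_1/4$ for every candidate in every iteration.
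\item For every $i$, the validation mean is within $\theta_1/4$ of $\ip{f-h_i}{\psi(h_i)}$. The summands lie in $[-2,2]$, so Hoeffding's inequality bounds the failure probability by $2I\exp(-M_0\theta_1^2/128)\le I\delta\le\theta^4/5$.
\end{enumerate}

\subsection{Correctness}
Assume these events. Every correction in the real run uses a direction with $\|v\|\le1$ and $\ip{f-h_i}{v}\ge\theta_1/2$. Clipping moves no value further from $f$, so
\begin{align*}
\|f-h_{i+1}\|^2\le\|f-h_i\|^2-\theta_1\ip{f-h_i}{v}+\theta_1^2/4\le\|f-h_i\|^2-\theta_1^2/4 .
\end{align*}
Since $\|f-h_0\|^2\le1$, there cannot be $I$ corrections. The algorithm therefore returns some $h=h_i$ at a validation step. With $r=f-h$, it follows that $\ip{r}{\psi(h)}\ge-\theta_1\ge-\theta$, and that
\begin{align}\label{eq:nocand}
|\ip{r}{\varphi'}|<\theta_1\quad\text{for every candidate }\varphi'\text{ of the last iteration.}
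\end{align}

Now fix $\varphi=\varphi_{P,a,R}$ with $|R|\le\ell$. If $|P|\ge d$, then $|\ip{r}{\varphi}|\le2\,\E|\varphi|\le2\cdot2^{-d/2}\le\theta$. Suppose that $|P|<d$. For one class of a random partition,
\begin{align*}
\Pr\big[|P\cap J_c|\ge d'\big]\le\binom{d}{d'}m^{-d'}\le\Big(\frac{ed}{d'm}\Big)^{d'}\le2^{-d'}\le\frac1{2m}.
\end{align*}
Each partition is thus balanced for $P$ with probability at least $1/2$. Some group is balanced for $P$, except with probability $2^{-C}\le\theta^4/5$.

The quantity $\cE_J(g;Z)^{1/2}$ is the norm of an orthogonal projection of $g$, so it obeys the triangle inequality. Hence $\cE_J(r;Z)\ge4\lambda^2$ forces $\cE_J(f;Z)\ge\lambda^2$ or $\cE_J(h;Z)\ge\lambda^2$. By the first event, the merged lists satisfy the hypothesis of Proposition \ref{prop:detect}. If $|\ip{r}{\varphi}|\ge\theta$, that proposition contradicts \eqref{eq:nocand}. This proves \eqref{eq:guarantee} with total failure probability below $\theta^4$.

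\subsection{Complexity}
Only Algorithm \ref{alg:observe} queries $f$, and its query points do not depend on the answers. We have $\log(1/\lambda\delta)=O(\log(1/\theta))$ and $C=O(\log(1/\theta))$. By Proposition \ref{prop:list} and \eqref{eq:sizes},
\begin{align*}
M=O\big(b\,\theta^{-2-\gamma/2}\log^4(1/\theta)\big)=O\big(\theta^{-2-\gamma}\min\{n,(\ell+1)\log n\}\big).
\end{align*}
Each list has $O(\theta^{-3})$ members, so $|\cD|=O(\theta^{-3m})$. Each group has at most $2^d|\cD|^{t+2}$ candidates, and $mt=O(\gamma^{-2}\log(2/\gamma))$ with an absolute constant. The function $h_i$ is evaluated at a point by replaying its at most $I$ corrections, in time $O(nI)$. All other steps take time polynomial in $n$, $1/\theta$ and the number of candidates. This gives the stated bound on $T$. \qed

\section{Proof of Proposition \ref{prop:list}}\label{app:list}
We use two standard facts from coding theory \cite{MS}.
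\begin{itemize}
\item There is a matrix $\Gamma\in\GF^{b\times n}$ such that every $Z\subseteq[n]$ with $|Z|\le D$ can be recovered from $\Gamma1_Z$ in polynomial time. Here $1_Z$ is the indicator vector. Take the identity if $b=n$, and a BCH parity-check matrix otherwise.
\item There is an absolute constant $\rho_0>0$ and, for every $b$, a binary linear code of dimension $b$ and length $b'=O(b)$ that can be constructed, and decoded from $\rho_0b'$ errors, in polynomial time. Justesen codes are an example. Write the codeword of $\xi$ as $(\xi\cdot G_p)_{p\le b'}$, with $G_p\in\GF^b$.
\end{itemize}

\subsection{Finding One Large Coefficient}
The following is a form of the Goldreich--Levin algorithm. We index Walsh coefficients on $\GF^b$ by vectors.

\begin{lem}\label{lem:GL}
Let $g:\GF^b\to[-1,1]$ and $\tau\in(0,1)$. With $O(b/\tau^2)$ non-adaptive queries and in polynomial time, one can output $O(1/\tau^2)$ vectors such that each $\xi$ with $|\hat g(\xi)|\ge\tau$ is among them with probability at least $1/2$.
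\end{lem}
\begin{proof}
Let $B=2^\beta$ be the least power of two with $B\ge2/(\rho_0\tau^2)$. Choose $A\in\GF^{b\times\beta}$ and $o\in\GF^b$ independently and uniformly. For $p\le b'$ and $j\in\GF^\beta$, compute
\begin{align*}
U_p[j]=\frac1B\sum_{y\in\GF^\beta}g(Ay+o+G_p)(-1)^{j\cdot y}=\sum_{\zeta:\,A^T\zeta=j}\hat g(\zeta)(-1)^{\zeta\cdot(o+G_p)} .
\end{align*}
For each $j$, read the signs of $(U_p[j])_{p\le b'}$ as a binary word. Decode this word and its complement, and output the results.

Let $|\hat g(\xi)|\ge\tau$ and $j=A^T\xi$. Let $e_p$ be the contribution of all $\zeta\ne\xi$ to $U_p[j]$. The vector $o+G_p$ is uniform, and each $\zeta\ne\xi$ satisfies $A^T\zeta=j$ with probability $1/B$. Thus $\E e_p^2\le1/B$, and $\Pr[|e_p|\ge\tau]\le\rho_0/2$. By Markov's inequality, with probability at least $1/2$ at most $\rho_0b'$ indices have $|e_p|\ge\tau$. At every other index, the sign of $U_p[j]$ is $(-1)^{\xi\cdot G_p}$ times a sign independent of $p$. One of the two decodings then returns $\xi$.
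\end{proof}

\subsection{From Marginals to Coefficients}
For $x\in\GF^n$ define $g_x:\GF^b\to[-1,1]$ by $g_x(u)=g(x+(\Gamma^Tu)_J)$, where the subscript $J$ sets the coordinates outside $J$ to zero. Expanding $g$ gives
\begin{align*}
\widehat{g_x}(\xi)=\sum_{S:\ \Gamma1_{S\cap J}=\xi}\hat g(S)\chi_S(x).
\end{align*}
For $Z\subseteq J$ put $F_Z(x)=|\widehat{g_x}(\Gamma1_Z)|\le1$. Parseval's identity in $x$ yields $\E F_Z^2\ge\cE_J(g;Z)$.

Let $j_0=\lceil\log(2/\lambda)\rceil$. For each $j=1,\dots,j_0$, the procedure ${\tt List}$ draws
\begin{align*}
N_j=\Big\lceil\frac{16\,j_0\ln(1/(\lambda^2\delta))}{\lambda^24^j}\Big\rceil
\end{align*}
uniform shifts $x$, and applies Lemma \ref{lem:GL} to each $g_x$ with $\tau=2^{-j}$. For each vector obtained, it outputs the set $Z\subseteq J$ with $|Z|\le D$ having that syndrome, if there is one. Since $4^j\le16/\lambda^2$, we have $\sum_jN_j4^j=O(\lambda^{-2}\log^3(1/\lambda\delta))$. This gives the bounds on the queries and on the list size.

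Suppose that $|Z|\le D$ and $\cE_J(g;Z)\ge\lambda^2$. Pointwise,
\begin{align*}
F_Z^2\le\frac{\lambda^2}{4}+\sum_{j=1}^{j_0}4^{1-j}\,1\{F_Z\ge2^{-j}\}.
\end{align*}
Taking expectations, some $j$ has $\Pr[F_Z\ge2^{-j}]\ge\lambda^24^j/(8j_0)$. Each of the $N_j$ independent trials at this scale finds $Z$ with at least half that probability. So $Z$ is missed with probability at most $\lambda^2\delta$. The marginal energies sum to $\|g\|^2\le1$, so there are at most $\lambda^{-2}$ such sets $Z$. A union bound finishes the proof. \qed

\section{Proofs of Proposition \ref{prop:detect} and Lemma \ref{lem:test}}\label{app:detect}

\subsection{The Unlisted Frequencies Are Negligible}
Suppose that $S\subseteq P$ and $R\cup S\notin\cD$. Then for some $c$, the piece $Z=(R\cup S)\cap J_c$ is not in $\cL_c$. Since $|Z|\le D$, this means $\cE_{J_c}(r;Z)<4\lambda^2$. As $S$ ranges over the subsets of $P$, at most $2^{d'}$ different pieces arise in each class. Therefore
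\begin{align*}
\sum_{S\subseteq P:\ R\cup S\notin\cD}\hat r(R\cup S)^2\le m\,2^{d'}\cdot4\lambda^2=\theta^2/4 .
\end{align*}
By the Cauchy--Schwarz inequality, for any family $\mathcal{S}$ of subsets $S\subseteq P$ with $R\cup S\notin\cD$,
\begin{align}\label{eq:unlisted}
\Big|2^{-|P|/2}\sum_{S\in\mathcal{S}}\chi_S(a)\,\hat r(R\cup S)\Big|\le\theta/2 .
\end{align}

\subsection{A Few Listed Sets Cover the Rest}
Let $\cD_\varphi=\{Z\in\cD:Z\setminus P=R\}$. It is non-empty, by \eqref{eq:packet}, \eqref{eq:unlisted} and $|\ip{r}{\varphi}|\ge\theta$. Fix $Z_0\in\cD_\varphi$, and note that $Z\triangle Z_0\subseteq P$ for all $Z\in\cD_\varphi$.

Start with $P'=\emptyset$. While some $Z\in\cD_\varphi$ has $|(Z\triangle Z_0)\setminus P'|>\kappa d$, add $Z\triangle Z_0$ to $P'$. Because $P'\subseteq P$ and $|P|\le d$, this stops after at most $t$ steps. Padding with copies of $Z_0$, we see that $P'$ has the form required in Definition \ref{def:cand}.

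Put $\cQ=\{Z\setminus P':Z\in\cD_\varphi\}$. Each member of $\cQ$ differs from $Z_0\setminus P'$ in at most $\kappa d$ elements, all of them in $P$. Hence
\begin{align*}
|\cQ|\le\sum_{i\le\kappa d}\binom di\le2^{\Ent(\kappa)d}=2^{\gamma d/8}.
\end{align*}
Let $a'$ be the restriction of $a$ to $P'$. Grouping the terms of \eqref{eq:packet} by their part outside $P'$ gives
\begin{align*}
\varphi=2^{-|P\setminus P'|/2}\sum_{S\subseteq P\setminus P'}\chi_S(a)\,\varphi_{P',a',R\cup S}.
\end{align*}
If $R\cup S\notin\cQ$, then no frequency of $\varphi_{P',a',R\cup S}$ lies in $\cD$. By \eqref{eq:unlisted}, these summands together contribute at most $\theta/2$ in absolute value to $\ip{r}{\varphi}$. It follows that
\begin{align*}
\sum_{Q\in\cQ}|\ip{r}{\varphi_{P',a',Q}}|\ge\theta/2,
\end{align*}
so some $Q\in\cQ$ has $|\ip{r}{\varphi_{P',a',Q}}|\ge\theta/(2|\cQ|)\ge\theta_1$. This packet has width at most $d$. Its order is at most $D$, because $P'\cup Q\subseteq P\cup R$. It is therefore a candidate, which proves Proposition \ref{prop:detect}. \qed

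\subsection{Proof of Lemma \ref{lem:test}}
There are at most $\min\{4^n,(3n+1)^D\}\le4^b$ packets of order at most $D$. For one of width at most $d$, the variable $Y=g\varphi'$ satisfies $\E Y^2\le1$ and $|Y-\E Y|\le2\cdot2^{d/2}\le6/\theta$. Apply Bernstein's inequality with deviation $u=\theta_1/8\le\theta/16$. The failure probability for this packet is at most
\begin{align*}
2\exp\Big(-\frac{M_0u^2}{2+4u/\theta}\Big)\le2\exp(-M_0\theta_1^2/192)\le\delta\,4^{-b}.
\end{align*}
Sum this over all the packets. \qed

\section{Proofs of the Learning Guarantees}\label{app:learning}
In each proof we fix a family of packets that depends only on $f$ and the comparison class. We then apply \eqref{eq:guarantee} to all its members by a union bound.

\subsection{Proof of Theorem \ref{thm:tree}}
Run SPLICE with $\ell=0$, $\psi=\sgn$ and $\theta=\varepsilon/\sqrt s$. Let $g$ be a best tree. We may assume that no path reads a variable twice. Then $g=\sum_j\pm2^{-w_j/2}\varphi_j$, where $w_j$ is the depth and $\varphi_j$ the packet of leaf $j$. Since $\sum_j2^{-w_j}=1$, we have $\sum_j2^{-w_j/2}\le\sqrt s$.

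Except with probability $s\theta^4=\varepsilon^4/s$, \eqref{eq:guarantee} holds for every leaf. In that case $\ip{f-h}{g}\le\theta\sqrt s=\varepsilon$, and
\begin{align*}
\ip{f}{\sgn(h)}\ge\E|h|-\theta\ge\ip{h}{g}-\theta\ge\ip{f}{g}-2\varepsilon .
\end{align*}
For $\pm1$-valued functions, $\Pr[f\ne g]=(1-\ip fg)/2$, which gives the error bound. The bounds on $M$ and $T$ follow from Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:dnf}}
Encode ``true'' as $+1$, and let $T_j$ be the $0/1$ indicator of term $j$. Let $\cK$ be a set of terms whose disjunction differs from $f$ with probability at most $\varepsilon_0$. Put $L=\sum_{j\in\cK}2^{-w_j/2}$. Run SPLICE with $\ell=0$ and $\psi=\sgn$. Except with probability $(s+1)\theta^4$, \eqref{eq:guarantee} holds for the constant packet and for every $2^{w_j/2}T_j$.

The residual $r=f-h$ is non-negative where $f=1$ and non-positive where $f=-1$. The sum $\sum_{j\in\cK}T_j$ vanishes where $f=-1$. It is at least $1$ where $f=1$, outside a set of measure $\varepsilon_0$. As $|r|\le2$,
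\begin{align*}
\E\big[r\,1\{f=1\}\big]\le\sum_{j\in\cK}\ip{r}{T_j}+2\varepsilon_0\le\theta L+2\varepsilon_0 .
\end{align*}
Consequently
\begin{align}\label{eq:dnf}
\Pr[\sgn(h)\ne f]\le\E|r|=2\,\E\big[r\,1\{f=1\}\big]-\E r\le2\theta L+4\varepsilon_0+\theta .
\end{align}

If $\sum_j2^{-w_j}\le\Lambda$, keep all the terms. Then $\varepsilon_0=0$ and $L\le\sqrt{s\Lambda}$, and $\theta=\varepsilon/(4\sqrt{s\Lambda})$ gives the second claim.

For the first claim, choose $\eta$ with $\omega\le2+\gamma$, and take $\cK$ from Lemma \ref{lem:prune} with $\varepsilon_0=\varepsilon/8$. H\"older's inequality gives
\begin{align*}
L\le s^{1-1/(2\omega)}\Big(\sum_{j\in\cK}2^{-\omega w_j}\Big)^{1/(2\omega)}\le L_0:=s^{3/4+\gamma/8}(8/\varepsilon)^{1/(4\eta)}.
\end{align*}
With $\theta=\varepsilon/(8L_0)$, the right side of \eqref{eq:dnf} is below $\varepsilon$. Apply Theorem \ref{thm:main} with $\gamma/2$ in place of $\gamma$. The exponent of $s$ in $M$ is then $(3/4+\gamma/8)(2+\gamma/2)\le3/2+\gamma$. In both cases $(s+1)\theta^4\le\varepsilon/s$. \qed

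\subsection{Proof of Corollary \ref{cor:sparse}}
Let $\psi$ be the identity and $\theta=\varepsilon/(4\sqrt K)$. Let $g=\sum_jc_j\varphi_j$ be the projection of $f$ onto $V$, so that $\sum_j|c_j|\le\sqrt K\,\|f\|\le\sqrt K$. Except with probability $K\theta^4$,
\begin{align*}
\|f-h\|^2\le\|f-g\|^2+2\ip{f-h}{g}-2\ip{f-h}{h}\le\|f-g\|^2+2\theta\sqrt K+2\theta\le\|f-g\|^2+\varepsilon .\qquad\qed
\end{align*}

\section{Proof of Lemma \ref{lem:prune}}\label{app:prune}
The bound $\omega\ge2$ follows from $2-2^\eta\le2^{-\eta}$, and the limit follows by differentiating at $\eta=0$. Put $\alpha=2-2^\eta$ and $c=1-\eta$. Then
\begin{align*}
1-\alpha/2=2^{-c},\qquad (2-\alpha)/\alpha=2^{\omega\eta}.
\end{align*}
Let $\rho$ be a random restriction that fixes each variable to a uniform value with probability $\alpha$ and leaves it free otherwise. For $A\subseteq\GF^n$, let $p(A)$ be the probability that some point of $A$ is consistent with $\rho$.

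\subsection{A Lower Bound on Hitting}
We claim that $p(A)\ge q^c$ if $A$ has density $q$. This is clear for $n=0$. For the induction step, split $A$ along one variable into sections $A_0,A_1$, labeled so that their densities satisfy $q_0\ge q_1$. Then
\begin{align*}
p(A)&=\tfrac\alpha2\big(p(A_0)+p(A_1)\big)+(1-\alpha)\,p(A_0\cup A_1)\\
&\ge(1-\tfrac\alpha2)\,q_0^c+\tfrac\alpha2\,q_1^c=2^{-c}\big(q_0^c+(2^c-1)q_1^c\big)\ge\Big(\frac{q_0+q_1}2\Big)^c.
\end{align*}
The last step uses $(q_0+q_1)^c-q_0^c\le(2q_1)^c-q_1^c$, which holds by concavity.

\subsection{An Upper Bound on Hitting}
This step is the encoding argument of \cite{LWZ}. Let $A_j$ be the set of inputs whose first satisfied term is $j$, and let $q_j$ be its density. Say that a restriction {\it forces} a term if it fixes all its literals to true. Let $\pi_j$ be the probability that $j$ is the first term forced by $\rho$. Then $\sum_j\pi_j\le1$.

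Suppose that $\rho$ is consistent with some $x\in A_j$. Obtain $\rho'$ by fixing the free variables of term $j$ to their satisfying values. Then $\rho'$ forces term $j$. It forces no earlier term, because it is consistent with $x$. Moreover, $\rho$ arises from $\rho'$ by freeing a subset of the $w_j$ variables of the term, and freeing one variable multiplies the probability by $2(1-\alpha)/\alpha$. Summing over $\rho'$ and over these subsets,
\begin{align*}
q_j^c\le p(A_j)\le\pi_j\Big(1+\frac{2(1-\alpha)}{\alpha}\Big)^{w_j}=\pi_j\,2^{\omega\eta w_j}.
\end{align*}

\subsection{Choosing the Terms}
Let $\cK=\{j:q_j\ge\varepsilon_0^{1/\eta}2^{-\omega w_j}\}$. The stated bound on $\sum_{j\in\cK}2^{-\omega w_j}$ follows from $\sum_jq_j\le1$. Deleting the other terms changes the formula only on $\bigcup_{j\notin\cK}A_j$, which has measure
\begin{align*}
\sum_{j\notin\cK}q_j^{\,c}\,q_j^{\,\eta}\le\sum_{j\notin\cK}\pi_j2^{\omega\eta w_j}\cdot\varepsilon_02^{-\omega\eta w_j}\le\varepsilon_0 .\qquad\qed
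\end{align*}

\section{Proof of Proposition \ref{prop:lower}}\label{app:lower}
Use $k$ address variables $u$ and $n'=n-k$ data variables $z$. Each map $\sigma:\GF^k\to[n']$ defines a tree $f_\sigma(u,z)=(-1)^{z_{\sigma(u)}}$ with $s$ leaves. Two such trees disagree with probability equal to half the fraction of addresses at which their maps differ.

If one hypothesis is within $1/16$ of both $f_\sigma$ and $f_{\sigma'}$, then $\sigma$ and $\sigma'$ differ on at most a quarter of the addresses. So each hypothesis is within $1/16$ of at most $2^{2^k}(n')^{2^k/4}$ of these trees. For fixed random choices, an algorithm making $M$ queries has at most $2^M$ possible outputs. Its success probability on a uniform $\sigma$ is therefore at most $2^{M+2^k}(n')^{-3\cdot2^k/4}$. For this to be at least $1/2$ we need $M\ge2^k(\frac34\log n'-1)-1$, which is $\Omega(s\log n')$ when $n'\ge8$. \qed

\end{document}
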